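\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{lemmac}{Lemma C}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\spaceP}{\mathcal{P}}
\newcommand{\spaceQ}{\mathcal{Q}}
\newcommand{\spaceB}{\mathcal{B}}
\newcommand{\Fix}{{\rm Fix}}

\begin{document}

\title{Transitive projective planes and four-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gill proved that a point-transitive automorphism group of a finite non-Desarguesian projective plane has cyclic or generalized quaternion Sylow $2$-subgroups. We give a short proof. Like his, it starts from the earlier theorem that such a group has no components; after that it is elementary, and needs no analysis of the subgroups of $GL_n(q)$. We also simplify the deduction that every transitive plane has a transitive automorphism group of odd order.
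\end{abstract}

\section{Introduction}

A finite projective plane with an automorphism group that is $2$-transitive on points is Desarguesian, by a 1959 theorem of Ostrom and Wagner \cite{oswa}. Whether transitivity is enough is an old open question. Kantor \cite{kantor} showed in 1987 that a point-primitive counterexample must have a prime number of points, and Gill \cite{gill2} showed that a transitive group on any counterexample has no components, that is, no subnormal quasi-simple subgroups.

From this starting point Gill \cite{gillrank} obtained the two theorems below; they were published in \cite{gillinsol}. Our purpose is to give simpler proofs of both.

\begin{theorema}
If $G$ is a point-transitive automorphism group of a finite non-Desarguesian projective plane, then $m_2(G)\leq 1$.
\end{theorema}

The $2$-rank $m_2(G)$ is the largest $k$ for which $G$ has an elementary abelian subgroup of order $2^k$. So the conclusion says that a Sylow $2$-subgroup of $G$ is cyclic or generalized quaternion.

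\begin{theoremb}
Every finite projective plane with a point-transitive automorphism group has a point-transitive automorphism group of odd order.
\end{theoremb}

A counterexample to Theorem A has square order $u^2$. The proofs in \cite{gillrank, gillinsol} use the fact that $u^2-u+1$ divides the index of every involution centralizer. To bound such an index from above they establish an estimate for involution classes in arbitrary even order subgroups of $GL_n(q)$, called Lemma A there. This takes up most of the argument. It requires Aschbacher's theorem on maximal subgroups, bounds for the representations of the finite simple groups, and several inductions on linear groups of odd order.

We work with a different centralizer. If $m_2(G)=k\geq 2$, we choose $k$ elements of the Fitting subgroup on which an elementary abelian group of order $2^k$ acts by independent inversions. A fixed point lemma shows that the index of their common centralizer is still divisible by $u^2-u+1$. But the same elements force a chain of $k$ successive Baer subplanes, and this leaves them with so few conjugates that the trivial upper bound for the index gives a contradiction.

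We do not reprove the theorem on components, which depends on the Classification of Finite Simple Groups. It is used only to know that the Fitting subgroup contains its centralizer, a property which every soluble group has. No result of \cite{gillrank} or \cite{gillinsol} is assumed. The use of the factor $u^2-u+1$ comes from the work of Kantor and Gill, the idea of playing it against the Fitting subgroup is Gill's, and descent through Baer subplanes goes back to \cite{oswa}. For related work on $2$-groups normalizing a regular abelian group, see Ho \cite{ho}.

Section \ref{S: framework} reduces Theorem A to the fixed point lemma, which we call Lemma C. Section \ref{S: lemmac} proves that lemma, and Section \ref{S: quaternion} deduces Theorem B.

\section{A framework for Theorem A}\label{S: framework}

The first subsection collects results that do not assume transitivity. In the second we turn to transitive groups, state Lemma C, and derive Theorem A from it.

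\subsection{Some background results}

All groups and planes are finite. We write $F(G)$ for the Fitting subgroup of $G$, $O_r(G)$ for its largest normal $r$-subgroup, and $O(G)$ for its largest normal subgroup of odd order.

Throughout, $\spaceP$ is a projective plane of order $x$, with $v=x^2+x+1$ points. The words \emph{transitive} and \emph{semi-regular} refer to the action on points. For a group $X$ of automorphisms, $\Fix(X)$ is the configuration of points and lines fixed by $X$. It is a subplane as soon as it contains a quadrangle. We use the following textbook facts (see \cite{dembov}).
\begin{itemize}
\item[(P1)] An automorphism fixes equally many points and lines, and a transitive group is also transitive on lines.
\item[(P2)] A proper subplane has order at most $\sqrt{x}$. It is a \emph{Baer subplane} if equality holds.
\item[(P3)] If $t$ is an involutory automorphism, then either $t$ is a \emph{perspectivity} (it fixes every point of some line) or $\Fix(t)$ is a Baer subplane.
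\end{itemize}
For a positive integer $y$, the number $y^2+y+1$ is odd and is not divisible by $9$. Moreover
\begin{equation}\label{E: factor}
y^4+y^2+1=(y^2+y+1)(y^2-y+1), \quad \text{with coprime factors.}
\end{equation}

\begin{lemma}\label{L: basis}
Let $E$ be an elementary abelian group of order $2^k$ acting faithfully on a nilpotent group $F$ of odd order. Then there are generators $t_1,\dots,t_k$ of $E$, and non-trivial elements $z_1,\dots,z_k$ of $F$ of prime power order, such that $t_i$ inverts $z_i$ and centralizes $z_j$ for all $j\neq i$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of homomorphisms $\lambda:E\to\{\pm1\}$ for which some $z\in F\setminus\{1\}$ of prime power order satisfies $z^e=z^{\lambda(e)}$ for all $e\in E$.

Take $1\neq t\in E$ and a Sylow subgroup $R$ of $F$ not centralized by $t$. By coprime action \cite[8.3.4]{ks}, $R$ is generated by the subgroups $C_R(E_0)$ with $|E:E_0|\leq 2$. So $t$ moves an element $y$ of one of these, and then $E=E_0\times\langle t\rangle$. The element $y^{-1}y^t\neq 1$ is centralized by $E_0$ and inverted by $t$. Hence $\lambda(t)=-1$ for some $\lambda\in\Lambda$.

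Since $t$ was arbitrary, $\Lambda$ contains a basis of ${\rm Hom}(E,\{\pm1\})$. Let $z_1,\dots,z_k$ be corresponding elements of $F$, and let $t_1,\dots,t_k$ be the dual basis of $E$.
\end{proof}

\begin{lemma}\label{L: baer}
Let $Z$ be a semi-regular automorphism group of $\spaceP$, and let $t$ be an involutory automorphism which normalizes $Z$ but does not centralize it. If $\spaceQ$ is a subplane invariant under $Z$ and $t$, then $\spaceQ\cap\Fix(t)$ is a Baer subplane of $\spaceQ$.
\end{lemma}
\begin{proof}
If not, then by (P3) $t$ acts on $\spaceQ$ trivially or as a perspectivity. In both cases it fixes all points of $\spaceQ$ on some line $\ell$ of $\spaceQ$. Choose $z\in Z$ not commuting with $t$. The lines $\ell$ and $\ell^z$ share a point of $\spaceQ$, and this point is fixed by both $t$ and $t^z$. It is therefore fixed by $tt^z=[t,z]$, a non-trivial element of $Z$. This is a contradiction.
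\end{proof}

\subsection{The transitive situation}

We quote two theorems on transitive planes.

\begin{theorem}\label{T: quoted}
Let $G$ be a transitive automorphism group of $\spaceP$. In each of the following cases $\spaceP$ is Desarguesian and $G$ contains the group $PSL_3(x)$ generated by the elations:
\begin{enumerate}
\item $G$ contains a non-trivial perspectivity {\rm (Wagner \cite{wagner})};
\item $G$ has a component {\rm (Gill \cite[Theorem A]{gill2})}.
\end{enumerate}
\end{theorem}

By the first part, the following hypothesis covers the groups in Theorem A. It allows $\spaceP$ to be Desarguesian, which will be useful in Section \ref{S: quaternion}.

\begin{hypothesis}\label{h:basic}
The group $G$ is a transitive automorphism group of $\spaceP$ containing no non-trivial perspectivity.
\end{hypothesis}

By the second part, such a group has no components. Its generalized Fitting subgroup is therefore $F(G)$, and so \cite[(31.13)]{aschbacher}
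\begin{equation}\label{E: fitting}
C_G(F(G))\leq F(G).
\end{equation}

The next lemma is \cite[Theorem A]{gill4}. The proof given there uses a Diophantine theorem of Ljunggren and a case analysis. We prove it by counting pairs of points on a line, a familiar device for line-transitive spaces (compare \cite{dd}).

\begin{lemma}\label{L: semiregular}
If $G$ is a transitive automorphism group of $\spaceP$ and $x=u^2$, then $F(G)$ is semi-regular.
\end{lemma}
\begin{proof}
It suffices to treat $R=O_r(G)\neq 1$ for a prime $r$. The point orbits of $R$ have a common length $d>1$, which is a power of $r$ dividing $v$. So $r$ is odd, $d\leq u^2+u+1$ by (\ref{E: factor}), and $d=3$ if $r=3$.

Suppose that $1\neq h\in R$ fixes a point. As $r$ divides neither $x$ nor $x+1$, every fixed point of $h$ is on at least two fixed lines, and dually. Hence $h$ fixes the vertices of a triangle. Either some side has no third fixed point, or $\Fix(h)$ contains a quadrangle and so is a subplane of order at most $u$. In both cases $h$ fixes a line $\ell$ and moves at least $u^2-u$ of its points. Each of these points has at least $r-1$ other points of its $R$-orbit on $\ell$.

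There are $v(d-1)$ ordered pairs of distinct points lying in a common $R$-orbit. Since $G$ is transitive on the $v$ lines, exactly $d-1$ of these pairs lie on $\ell$. Thus
$$d-1\geq (r-1)(u^2-u).$$
For $r=3$ this gives $1\geq u^2-u$, and for $r\geq 5$ it gives $u^2+u\geq 4(u^2-u)$. Both are false, as $u\geq 2$.
\end{proof}

Here is the fixed point lemma.

\begin{lemmac}
Let $\spaceP$ have order $u^2$ and let $p$ be a prime dividing $u^2-u+1$. Let $Z$, $V$ and $P$ be automorphism groups of $\spaceP$ such that
\begin{enumerate}
\item $Z$ is semi-regular;
\item $V$ is a Klein four-group which normalizes $Z$, and $C_V(Z)=1$;
\item $P$ is a $p$-group which centralizes $Z$ and is normalized by $V$.
\end{enumerate}
Then $P$ fixes a point.
\end{lemmac}

\begin{proposition}\label{P: implication}
Lemma C implies that $m_2(G)\leq 1$ under Hypothesis \ref{h:basic}. In particular it implies Theorem A.
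\end{proposition}
\begin{proof}
Suppose that $k=m_2(G)\geq 2$, and let $E\leq G$ be elementary abelian of order $2^k$. By (P3), $x=u^2$ for an integer $u$. By Lemma \ref{L: semiregular}, $F(G)$ is semi-regular, so its order divides the odd number $v$. By (\ref{E: fitting}), $E$ acts faithfully on $F(G)$. Choose $t_1,\dots,t_k\in E$ and $z_1,\dots,z_k\in F(G)$ as in Lemma \ref{L: basis}, and put
$$Z=\langle z_1,\dots,z_k\rangle, \qquad Y=C_G(Z).$$
Then $E$ normalizes $Z$ and $Y$, and $E\cap Y=1$. We estimate $|G:Y|$ in two ways.

{\bf The lower bound}: The number of Sylow $2$-subgroups of $Y$ is odd, so $E$ normalizes one of them. If it were non-trivial, $E$ would centralize an involution in it, giving an elementary abelian group of order $2^{k+1}$. Hence $|Y|$ is odd, and $2^k$ divides $|G:Y|$.

Let $p$ be a prime dividing $u^2-u+1$. The number of Sylow $p$-subgroups of $Y$ is now also odd, so $E$ normalizes one of them, say $P$. By Lemma C, applied with any four-group $V\leq E$, the group $P$ fixes a point. So $v$ divides $|G:P|=|G:Y||Y:P|$, and the $p$-part of $v$ divides $|G:Y|$. Letting $p$ vary, we find that the odd number $u^2-u+1$ divides $|G:Y|$. Therefore
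\begin{equation}\label{E: lower}
|G:Y|\geq 2^k(u^2-u+1).
\end{equation}

{\bf The upper bound}: For $I\subseteq\{1,\dots,k\}$ let $\spaceP_I=\Fix(\langle t_i: i\in I\rangle)$. If $j\notin I$ then $\spaceP_I$ is invariant under $z_j$ and $t_j$. If moreover $\spaceP_I$ is a subplane, then Lemma \ref{L: baer}, applied to $\langle z_j\rangle$ and $t_j$, shows that $\spaceP_{I\cup\{j\}}$ is a Baer subplane of it. By induction there is an integer $m\geq2$ such that $x=m^{2^k}$ and each $\spaceP_I$ is a subplane of order $m^{2^{k-|I|}}$.

Fix $j$, and let $r$ be the prime with $z_j\in O_r(G)$. Taking $I$ to be the complement of $\{j\}$, we see that $z_j$ acts without fixed points on a plane of order $m^2$. So $r$ divides $m^4+m^2+1$. Repeated use of (\ref{E: factor}) shows that $v$ is the product of $m^4+m^2+1$ and an integer coprime to it. Hence $|O_r(G)|$, which divides $v$, divides $m^4+m^2+1$, and so divides one of $m^2\pm m+1$. It follows that $z_j$ has at most $m^2+m$ conjugates in $G$. Therefore
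\begin{equation}\label{E: upper}
|G:Y|\leq\prod_{j=1}^k|G:C_G(z_j)|\leq (m^2+m)^k.
\end{equation}

Finally $u\geq 4$ and $m^{2k}\leq m^{2^k}=u^2$, so (\ref{E: lower}) and (\ref{E: upper}) give
$$\frac34u^2<u^2-u+1\leq\left(\frac{m^2+m}{2}\right)^k\leq\left(\frac34\right)^km^{2k}<\frac34u^2,$$
a contradiction.
\end{proof}

\section{Proving Lemma C}\label{S: lemmac}

We keep the notation of Lemma C. The plan is to climb through $P$ in steps of index $p$, using at each step an involution of $V$ that centralizes the factor.

\begin{proof}[Proof of Lemma C]
We first check that every point orbit of $Z$ contains a quadrangle. The order of $Z$ divides $v$, so is odd, and $V$ embeds in ${\rm Aut}(Z)$; thus $|Z|\geq 5$. If an orbit contained no quadrangle, all but at most one of its points would lie on a line $\ell$. For $1\neq z\in Z$ the lines $\ell$ and $\ell^z$ would share at least three points. Then $z$ would fix $\ell$, and hence a point by (P1), which is impossible.

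Since $p$ is odd, the irreducible $\mathbb{F}_pV$-modules have dimension $1$. Refining the upper central series of $P$, we obtain $V$-invariant normal subgroups
$$1=P_0<P_1<\dots<P_s=P$$
of $P$ with $|P_{i+1}:P_i|=p$. Put $\spaceQ_i=\Fix(P_i)$; this is invariant under $Z$, $V$ and $P$. We prove by induction that
\begin{center}
\emph{$\spaceQ_i$ is a subplane of order $u_i^2$, for a positive integer $u_i\equiv u \pmod p$.}
\end{center}
The case $i=0$ is trivial, and the case $i=s$ gives the lemma.

Assume the statement for some $i<s$. As ${\rm Aut}(P_{i+1}/P_i)$ is cyclic, some involution $t\in V$ centralizes $P_{i+1}/P_i$. The actions of $t$ and $P_{i+1}$ on $\spaceQ_i$ then commute. So $P_{i+1}$ preserves $\spaceB=\spaceQ_i\cap\Fix(t)$, which is a plane of order $u_i$ by Lemma \ref{L: baer}. By (\ref{E: factor}), the number of points of $\spaceB$ satisfies
$$u_i^2+u_i+1\equiv u^2+u+1\not\equiv 0 \pmod p.$$
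Hence $P_{i+1}$ fixes a point. It fixes the whole $Z$-orbit of that point, so $\spaceQ_{i+1}$ contains a quadrangle and is a subplane.

By Lemma \ref{L: baer} again, $\spaceB'=\spaceQ_{i+1}\cap\Fix(t)$ is a Baer subplane of $\spaceQ_{i+1}$; let $u_{i+1}$ be its order. Take a line of $\spaceB'$. The $p$-group $P_{i+1}$ permutes the $u_i+1$ points of $\spaceB$ on this line, and fixes exactly the $u_{i+1}+1$ which belong to $\spaceB'$. Thus $u_{i+1}\equiv u_i\pmod p$, and the induction is complete.
\end{proof}

By Proposition \ref{P: implication}, we now know that $m_2(G)\leq1$ under Hypothesis \ref{h:basic}, and Theorem A is proved.

\section{Quaternion Sylow $2$-subgroups and Theorem B}\label{S: quaternion}

A Desarguesian plane has a regular cyclic automorphism group \cite{singer}, whose order $v$ is odd. So Theorem B follows from the proposition below. As in \cite{gillrank}, we let the centralizer of an involution act on its Baer subplane. A Frattini argument then takes the place of the Gorenstein--Walter classification used there.

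We need the Brauer--Suzuki theorem \cite{bs}: if $G$ has generalized quaternion Sylow $2$-subgroups and $g\in G$ is an involution, then $G=C_G(g)O(G)$. Recall also that a group with cyclic Sylow $2$-subgroups has a normal $2$-complement. If the group is transitive on a plane then so is this complement, because the number of its orbits is both odd and a power of $2$.

\begin{proposition}
Every transitive automorphism group $G$ of a non-Desarguesian plane $\spaceP$ has a transitive subgroup of odd order.
\end{proposition}
\begin{proof}
By Theorem A and the preceding remark, we may assume that a Sylow $2$-subgroup $S$ of $G$ is generalized quaternion. Let $g$ be its involution, and put $C=C_G(g)$ and $\spaceB=\Fix(g)$. By Theorem \ref{T: quoted}(1) and (P3), $\spaceB$ is a Baer subplane. Its order $u$ exceeds $2$, since the plane of order $4$ is Desarguesian.

Let $\alpha$ and $\alpha^h$ be points of $\spaceB$, where $h\in G$. The involutions $g$ and $hgh^{-1}$ lie in $G_\alpha$, whose Sylow $2$-subgroups have one involution each. So $hgh^{-1}=a^{-1}ga$ for some $a\in G_\alpha$, and $ah\in C$ takes $\alpha$ to $\alpha^h$. Thus $C$ is transitive on $\spaceB$. Let $K$ be the kernel of this action.

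The Sylow $2$-subgroup $SK/K$ of $C/K$ is a quotient of $S/\langle g\rangle$. So all its subgroups are cyclic or dihedral, where we count the four-group as dihedral. But $PSL_3(u)$ contains a quaternion group if $u$ is odd, and an elementary abelian group of order $16$ if $u$ is even. Hence $C/K$ does not contain $PSL_3(u)$. By Theorem \ref{T: quoted}(1), its action on $\spaceB$ satisfies Hypothesis \ref{h:basic}. Therefore $m_2(C/K)\leq 1$, and $SK/K$ is cyclic. It follows that $C/K$ has a normal $2$-complement $M/K$, which is transitive on $\spaceB$.

Let $T$ be a Sylow $2$-subgroup of $K$; it is also one of $M$. The Frattini argument gives $M=KN_M(T)$, and the Schur--Zassenhaus theorem gives $N_M(T)=TX$ for a subgroup $X$ of odd order. Then $M=KX$, so $X$ is transitive on $\spaceB$ and $C=C_\alpha X$. By the Brauer--Suzuki theorem,
$$G=C\,O(G)=G_\alpha\, X\,O(G).$$
Thus the odd order subgroup $X\,O(G)$ is transitive on $\spaceP$.
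\end{proof}

\end{document}
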